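\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[]{Sharp uniqueness criteria for the kinetic Fokker-Planck equation with inelastic boundary conditions in arbitrary dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kinetic Fokker-Planck equation in a smooth domain of $\R^d$ whose wall multiplies the normal velocity of the particles by $-r$. On the half-line, Hwang, Jang and Vel\'azquez proved that the solutions are nonunique if $r<r_c=e^{-\pi/\sqrt3}$ and unique if $r_c<r\le1$. We prove, in every dimension and for every $r>0$, that the nonnegative solution is unique if and only if $r\ge r_c$. We also identify the information which is missing below the threshold: a solution is determined by its initial datum and by its restriction to the singular set. In particular, for every $r>0$ exactly one solution is a function. In a half-space without external force we list all the solutions.
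\end{abstract}

\maketitle

\section{Introduction}

Kinetic equations in a domain $\Omega$ have a distinguished set in phase space, formed by the points whose position lies on $\partial\Omega$ and whose velocity is tangent to it. It is called the singular, or grazing, set. Smooth data do not prevent a loss of regularity there, as Guo showed for Vlasov equations (cf.\ \cite{G}) and Kim for the Boltzmann equation (cf.\ \cite{Kim}). Diffusion in the velocity does not remove this phenomenon. For the Fokker-Planck equation, the regularity at the singular set is finite under absorbing, specular and Maxwell boundary conditions (cf.\ \cite{HJVabs}, \cite{RW}, \cite{KW}). If the wall dissipates energy, even uniqueness can be lost. Our purpose is to determine exactly when this happens, and which information is then missing.

Let $\Omega\subset\R^d$, $d\ge1$, be a connected open set with smooth nonempty boundary and inner unit normal $n$. We assume that the wall has a collar of uniform width (cf.\ Subsection \ref{coord}), as is the case for bounded domains, exterior domains and half-spaces. Let $b(x,v)$ be a smooth force with $|b|\le C(1+|x|+|v|)$. We consider the equation
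\begin{equation}\label{eq}
\partial_tP+v\cdot\nabla_xP+\nabla_v\cdot(bP)=\Delta_vP,\qquad x\in\Omega,\ v\in\R^d,\ t>0,
\end{equation}
with the inelastic boundary condition
\begin{equation}\label{bc}
P(x,v,t)=r^2P(x,R_xv,t)\quad\text{if }x\in\partial\Omega,\ v\cdot n<0,\qquad R_xv=v-(1+r)(v\cdot n)n,
\end{equation}
where $0<r<\infty$, and with the initial condition
\begin{equation}\label{ic}
P(\cdot,\cdot,0)=P_0 .
\end{equation}
Here $P_0$ is a probability measure on $X=\overline\Omega\times\R^d$. The singular set and its complement are
\[
\Gamma=\{(x,v):x\in\partial\Omega,\ v\cdot n=0\},\qquad \UU=X\setminus\Gamma .
\]

The case $\Omega=(0,\infty)$, $b=0$ was studied by Hwang, Jang and Vel\'azquez in \cite{HJV}, \cite{HJV2}. The relevant threshold, which goes back to McKean \cite{McK}, is
\[
r_c=\exp(-\pi/\sqrt3).
\]
Theorem 1.1 of \cite{HJV} gives infinitely many solutions if $r<r_c$, namely those with trapping, nontrapping and partially trapping conditions at the singular point, and uniqueness if $r_c<r\le1$. The value $r=r_c$ is left aside there, because logarithms enter the asymptotics near the singular point (cf.\ the introduction of \cite{HJV2}). For $r<r_c$, uniqueness is obtained only after one of those three conditions has been imposed.

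By a weak solution we mean a family of nonnegative measures $P_t$ on $X$, of mass at most one, which satisfies (\ref{eq})--(\ref{ic}) when tested with smooth functions (cf.\ Definition \ref{weak}). No asymptotic behaviour near $\Gamma$ and no moment bound is assumed. Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge1$ and $r>0$, and let $P_0$ be a probability measure on $X$.
\begin{itemize}
\item[(i)] There is exactly one weak solution of (\ref{eq})--(\ref{ic}) such that $P_t(\Gamma)=0$ for a.e.\ $t$.
\item[(ii)] If two weak solutions have the same restriction to $\Gamma$ for a.e.\ $t<T$, then they coincide for a.e.\ $t<T$.
\item[(iii)] Suppose that $P_0(\Gamma)=0$. If $r\ge r_c$, the solution in (i) is the only weak solution. If $r<r_c$, then for every $T>0$ there are infinitely many weak solutions which differ in $\UU\times(0,T)$.
\item[(iv)] In $\UU\times(0,\infty)$, every weak solution is a $C^\infty$ function which satisfies (\ref{eq}), (\ref{bc}) pointwise. If $r\le1$, every weak solution conserves the total mass.
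\end{itemize}
\end{theorem}

\begin{remark}\label{interior}
If $r_c\le r\le1$ and $P_0(\Gamma)=0$, uniqueness persists when the equation is tested only with functions which vanish near $\Gamma$. This is proved together with the theorem.
\end{remark}

Our second result describes the form of the solutions. If $r<r_c$, let $\kappa$ be the unique root in $(0,\frac12)$ of
\[
r^\kappa=2\cos\big(\tfrac{\pi}{3}(\kappa+1)\big)
\]
(cf.\ \cite[Lemma 1]{J2}; $\kappa=3\beta$ in the notation of \cite{HJV}). If $r\ge r_c$, we set $\kappa=0$. We denote by $P^{\min}$ the distribution of the particles which have not yet reached $\Gamma$. We denote by $P^{\mathrm{tr}}$ the trapping solution, in which the particles that reach $\Gamma$ never leave it. Both are defined in Subsection \ref{traj}.

\begin{theorem}\label{class}
(i) There are nonnegative Radon measures $N_\xi$ on $[0,\infty)\times\UU$, indexed by $\xi\in\Gamma$ and depending only on $\Omega$, $b$, $r$, with the following property. Every weak solution is equal in $\UU$ to $P^{\min}+N*m$ for some nonnegative Radon measure $m$ on $[0,\infty)\times\Gamma$, where
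\[
\int f\,d(N*m)=\iint f(s+t,p)\,N_\xi(dt\,dp)\,m(ds\,d\xi).
\]

(ii) Let $\Omega$ be a half-space and $b=0$, and let $\mathcal K_t$ be the fundamental solution of the Kolmogorov equation on $\Gamma=\R^{2(d-1)}$. After multiplying $N$ by a constant, the weak solutions are in one-to-one correspondence with the nonnegative Radon measures $m$ such that
\begin{equation}\label{abel}
\mu_t:=P^{\mathrm{tr}}_t\big|_\Gamma-\int_{[0,t)\times\Gamma}(t-s)^{-\kappa/2}\,\mathcal K_{t-s}(\xi,\cdot)\,m(ds\,d\xi)\ \ge0\qquad\text{for a.e.\ }t.
\end{equation}
The solution associated to $m$ is $P^{\min}+N*m+\mu$.
\end{theorem}

The measure $m$ is the rate at which the singular set emits particles. On the half-line $\Gamma$ is a point, $\mathcal K_t=1$, and (\ref{abel}) is an Abel inequality. The trapping solution corresponds to $m=0$, and the nontrapping one to equality in (\ref{abel}). For a curved wall we do not characterize the measures $m$ which occur; in that case the solutions are distinguished by Theorem \ref{main}(ii). Solutions which change sign are not considered.

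The proofs are probabilistic. By the superposition principle, every weak solution is the law of a particle. This particle makes about $\eps^{-\kappa}$ excursions from $\Gamma$ which reach the kinetic distance $\eps$. We show that each of them reaches that distance with almost the same law, whatever the solution is. We then use as a test function the solution of an adjoint problem in which the particle is restarted with precisely that law. This function is H\"older continuous of exponent $\frac12$ along $\Gamma$, so each excursion produces an error of order $\eps^{1/2}$. Since $\kappa<\frac12$, the total error tends to zero. No expansion of the solutions near $\Gamma$ is needed, and for this reason the critical case requires no separate treatment.

The closest probabilistic results concern the half-line. Jacob \cite{J1}, \cite{J2} proved that the inelastic Langevin process reaches the origin if and only if $r<r_c$, and that its stochastic equation has a unique solution in law, also when it starts at the origin. The case $r=0$ is due to Bertoin \cite{Be}. For $d=1$ and $b=0$, parts (i) and (iii) of Theorem \ref{main} are the counterparts of Jacob's results for the partial differential equation. The change of measure and the limit in Lemma \ref{model} also come from his work, where renewal theory is used; we give a short proof of the total variation statement that we need. The reduction of a curved wall to McKean's process was used for $r=1$ by Bossy and Jabir \cite{BJ}. Kim and Weidner \cite{KW} recently obtained sharp regularity in any dimension for a class of reflection laws which includes the superelastic ones, but not the inelastic ones. We know of no previous uniqueness theorem for (\ref{eq})--(\ref{ic}) with $r<1$ and $d\ge2$.

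The paper is organized as follows. Section \ref{S2} introduces the test functions, the weak solutions and the trajectories. Section \ref{S3} contains the analysis of the adjoint problems near the singular set. In Section \ref{S4} we return to the original problem and prove Theorems \ref{main} and \ref{class}.

\section{The adjoint operator and its trajectories}\label{S2}

Throughout, $\chi$ is a smooth nonincreasing function which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Constants may depend on $\Omega$, $b$, $r$, the time horizon, and the compact sets and test functions under consideration. They never depend on $\eps$.

\subsection{Coordinates near the wall.}\label{coord}

We assume that, for some $z_0>0$, the map $(y,z)\mapsto y+zn(y)$ is a diffeomorphism from $\partial\Omega\times[0,z_0)$ onto the set where $z=\operatorname{dist}(x,\partial\Omega)<z_0$. In this collar we write
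\[
w=v\cdot n(y),\qquad u=v-wn(y),\qquad q=(z,w),\qquad \xi=(y,u)\in\Gamma .
\]
A collision changes $w$ into $-rw$ and preserves $\xi$. The adjoint operator
\[
\LL=v\cdot\nabla_x+b\cdot\nabla_v+\Delta_v
\]
generates the free motion $dx=v\,dt$, $dv=b\,dt+\sqrt2\,dB$. If $y$ is expressed in a chart and $u$ in an orthonormal tangent frame, It\^o's formula gives
\begin{equation}\label{sde}
dz=w\,dt,\quad dw=a^\perp dt+\sqrt2\,dB^\perp,\qquad dy=\Sigma(z,y)u\,dt,\quad du=a^\parallel dt+\sqrt2\,dB^\parallel .
\end{equation}
Here $(B^\perp,B^\parallel)$ is a Brownian motion, $a^\perp$ and $a^\parallel$ are smooth functions of $(q,\xi)$, and $\Sigma$ is smooth and invertible. Accordingly $\LL=w\partial_z+\partial_w^2+a^\perp\partial_w+\mathcal T$, where $\mathcal T$ differentiates only in $\xi$. We write $\mathcal T_0$ for $\mathcal T$ at $q=0$.

To measure the distance to $\Gamma$, we fix a function $\rho(q)$ which is smooth and positive on $\{z\ge0\}\setminus\{0\}$ and satisfies
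\[
\rho(\lambda^3z,\lambda w)=\lambda\rho(z,w),\qquad \rho(0,w)=w,\qquad\rho(0,-w)=rw\qquad(\lambda,w>0).
\]
Thus $\rho\asymp z^{1/3}+|w|$, and $\rho$ is preserved by the collisions. For small $\eps$, the set $\{\rho\le\eps\}$ is contained in the collar.

\subsection{Test functions and weak solutions.}

A function is \emph{compatible} if $\varphi(x,v)=\varphi(x,R_xv)$ whenever $x\in\partial\Omega$ and $v\cdot n<0$. Let $\F$ be the set of compatible $\varphi\in C_c^\infty(X)$ with $\partial_w\varphi=\partial_w^2\varphi=0$ on $\Gamma$. The last condition follows from compatibility unless $r=1$. Let $\F_c\subset\F$ consist of the functions which depend only on $\xi$ in some set $\{\rho\le\eps\}$, and let $\F_0\subset\F_c$ consist of those which vanish near $\Gamma$. We write $\bar\varphi(q,\xi)=\varphi(0,\xi)$ and $\int f\,dP=\int_0^\infty\!\int_Xf(t,\cdot)\,dP_t\,dt$.

\begin{definition}\label{weak}
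A weak solution of (\ref{eq})--(\ref{ic}) is a measurable family $(P_t)_{t>0}$ of nonnegative measures on $X$, with $P_t(X)\le1$, such that
\begin{equation}\label{wf}
\int(\partial_t+\LL)(\theta\varphi)\,dP+\theta(0)\int\varphi\,dP_0=0
\end{equation}
for all $\theta\in C_c^\infty([0,\infty))$ and $\varphi\in\F$. Families which agree for a.e.\ $t$ are identified. If (\ref{wf}) is required only for $\varphi\in\F_0$, we call $P$ an interior solution.
\end{definition}

It is enough to check (\ref{wf}) for $\varphi\in\F_c$. Indeed, if $\varphi\in\F$, then $\varphi-\bar\varphi=zg_1+w^3g_2$ with smooth $g_1,g_2$. Hence $g_\eps=\chi(\rho/\eps)(\varphi-\bar\varphi)$ satisfies $|g_\eps|+|\LL g_\eps|\le C\eps$, and $\varphi-g_\eps\in\F_c$.

Let $\widetilde X$ be the space obtained from $X$ by identifying $(x,v)$ with $(x,R_xv)$ for $x\in\partial\Omega$, $v\cdot n<0$, and let $\widehat X=\widetilde X\cup\{\infty\}$ be its one-point compactification. Points of the wall are represented with $w\ge0$, and all functions are set equal to zero at $\infty$. Put $\Theta(w)=e^{-1/w}$ and $\Theta(-w)=\Theta(rw)$ for $w>0$, and $\Theta(0)=0$. With $\vartheta=\chi(4z/z_0)$, define
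\begin{equation}\label{Psi}
\Psi=\big(x,\ v-\vartheta wn,\ \vartheta zw,\ \vartheta\Theta(w),\ \vartheta z\operatorname{sgn}(w)\Theta(w)\big).
\end{equation}
This map is smooth, compatible, and injective on $\widetilde X$. The components of $\phi\Psi$ belong to $\F$ if $\phi\in\F$, so a countable subset of $\F$ separates the points of $\widehat X$. Moreover, the following quantities are locally smooth functions of $\Psi$:
\begin{itemize}
\item $(x,v)$, near an interior point;
\item $\xi$, near a point of the wall;
\item $z\operatorname{sgn}(w)$, near a point of the wall which is not in $\Gamma$.
\end{itemize}

\subsection{Trajectories.}\label{traj}

Let $p\in\UU$. We let a particle $Z_t$ start at $p$ and follow the free motion, and we apply $R_x$ whenever it reaches the wall with $w<0$. This defines $Z$ in $\UU$ on a maximal interval $[0,\zeta_*)$. For $\varphi\in\F$, the process
\begin{equation}\label{mart}
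\varphi(Z_t)-\int_0^t\LL\varphi(Z_s)\,ds
\end{equation}
is a local martingale on this interval, and it is bounded for bounded times. Therefore $Z_t$ converges in $\widehat X$ as $t\uparrow\zeta_*$, if $\zeta_*<\infty$. The limit is not in $\UU$, because $w$ must pass through zero between two collisions. If it belongs to $\Gamma$, we set $\zeta=\zeta_*$. In all other cases we set $\zeta=\infty$, and a particle which reaches $\infty$ stays there. For $p\in\Gamma$ we set $\zeta=0$. We write $\PP_p$, $\E_p$ for the law of this process, and
\[
\sigma_\eps=\inf\{t:\rho(Z_t)\ge\eps\},\qquad Gf(t,p)=\E_p\int_0^\zeta f(t+s,Z_s)\,ds .
\]
The measure $P^{\min}_t$ is the law of $Z_t$ on $\{t<\zeta\}$, when $Z_0$ has law $P_0$. We use two continuations of $Z$ after $\zeta$.

The \emph{trapped process} follows the diffusion on $\Gamma$ generated by $\mathcal T_0$. Since $\LL\varphi=\mathcal T_0\bar\varphi$ on $\Gamma$ for $\varphi\in\F$, the process (\ref{mart}) remains a martingale. The law $P^{\mathrm{tr}}_t$ of the trapped process is therefore a weak solution.

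The \emph{restarted process} depends on a compact set $K'\subset\Gamma$ and on a probability measure $\nu_\eps$ on $\{q:\rho(q)=\eps\}$. At its $j$-th arrival at $\Gamma$, at a point $\xi\in K'$, the particle is moved at once to $(q_j,\xi)$. The $q_j$ are independent of each other and of $B$, and have law $\nu_\eps$. At points $\xi\notin K'$ the particle is sent to $\infty$. The restarts do not accumulate, since they take place in a compact subset of $\UU$. If $\varphi\in\F_c$, $\Gamma\cap\operatorname{supp}\varphi\subset K'$ and $\eps$ is small, then (\ref{mart}) is again a martingale. For this process we write $G_\eps f(t,p)=\E\int_0^\infty f(t+s,Z_s)\,ds$.

\section{Adjoint problems near the singular set.}\label{S3}

The aim of this section is the following theorem, which is proved in Subsection \ref{pf31}. The function $F\asymp\rho^\kappa$ and the probability measures $\nu_\eps$ which appear in it are defined in Subsection \ref{oned}.

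\begin{theorem}\label{adj}
(i) Let $f\in C_c^1([0,\infty)\times\UU)$. As $q\to0$, the quotient $Gf(t,q,\xi)/F(q)$ converges, locally uniformly in $(t,\xi)$, to a continuous function $Nf(t,\xi)$.

(ii) Let $f\in C^1_c([0,T)\times\UU)$. Let $\phi\in\F_c$ satisfy $0\le\phi\le1$, $\phi=1$ on the support of $f$, and $\LL\phi=0$ on $\{\phi=0\}$. For all small $\eps$ there are Borel functions $\varphi$, $h$ on $[0,\infty)\times X$, which vanish if $t\ge T$ or $\phi=0$, such that
\begin{gather}
|h-f|\le T\|f\|_\infty(\LL\phi)^+,\label{A1}\\
\varphi(t,p)=Gh(t,p)+\E_p[\varphi(t+\zeta,Z_\zeta);\,\zeta<\infty],\label{A2}\\
\varphi(t,0,\xi)=\int\varphi(t,q,\xi)\,\nu_\eps(dq).\label{A3}
\end{gather}
Moreover, $\varphi$ is bounded, and it is H\"older continuous of exponent $\frac12$ in $(t,\xi)$ on $\{\rho\le\eps\}$, uniformly in $\eps$ and $q$.
\end{theorem}

\subsection{The one-dimensional problem.}\label{oned}

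Let $Y$ be the trajectory for $\Omega=(0,\infty)$, $b=0$, and let $\PP_q^0$ be its law. It is invariant under the scaling $(z,w,t)\mapsto(\lambda^3z,\lambda w,\lambda^2t)$. We use two known facts.

The first is due to McKean \cite{McK} (cf.\ also \cite[Section 2]{J2}). From any $q\ne0$, the next contact with the wall takes place in finite time and with nonzero velocity, almost surely. If $W_1,W_2,\dots$ are the speeds after the collisions, the ratios $W_{j+1}/(rW_j)$ are independent, with density
\begin{equation}\label{mck}
\frac3{2\pi}\,\frac{s^{3/2}}{1+s^3},\qquad s>0,
\end{equation}
and $\log W_j$ is a random walk with drift $\log(r/r_c)$. Now $W_j$ is bounded by the oscillation of $\sqrt2B$ during the following flight, so $W_j\to0$ if the collisions accumulate. Hence $Y$ does not explode, and $\zeta=\infty$ almost surely if $r\ge r_c$ (cf.\ \cite{J1}).

The second fact concerns $r<r_c$ (cf.\ \cite[Section 2.3]{HJV} and \cite[Proposition 4.2]{HJV2}). Let $U$ be Tricomi's function. Then
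\[
F(z,w)=z^{\kappa/3}\,U\big(-\tfrac\kappa3,\tfrac23;\tfrac{w^3}{9z}\big)
\]
is a smooth solution of $w\partial_zF+\partial_w^2F=0$ in $\{z>0\}$. It extends continuously to $\{z\ge0\}$, is positive for $q\neq0$, and satisfies $F(0,-w)=F(0,rw)$ for $w>0$. For $r\ge r_c$ we put $F=1$. In both cases $F$ is homogeneous, $F\asymp\rho^\kappa$, and $F(Y_{t\wedge\zeta})$ is a local martingale.

Collisions only increase $w$, and $|w|\le C\ell$ on $\{\rho\le\ell\}$. Thus an increment of $B$ larger than $C'\ell$ during a time $\ell^2$ forces $\sigma_\ell\wedge\zeta$ to occur. Such an increment has a probability independent of $\ell$. By iteration and optional stopping we obtain, for $0<\rho(q)\le\ell$,
\begin{equation}\label{exit0}
\E^0_q(\sigma_\ell\wedge\zeta)\le C\ell^2,\qquad \E_q^0[F(Y_{\sigma_\ell});\sigma_\ell<\zeta]=F(q),\qquad \PP^0_q(\sigma_\ell<\zeta)\asymp(\rho(q)/\ell)^\kappa .
\end{equation}

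\begin{lemma}\label{model}
There is a probability measure $\nu$ on $I=\{\rho=1\}$, with dilates $\nu_\eps$ on $\{\rho=\eps\}$, such that, after multiplying $F$ by a constant,
\[
\Big\|\frac{\eps^\kappa}{F(q)}\,\PP_q^0(Y_{\sigma_\eps}\in\cdot\,,\ \sigma_\eps<\zeta)-\nu_\eps\Big\|_{TV}\le\varpi\Big(\frac{\rho(q)}\eps\Big)\qquad\text{for }0<\rho(q)\le\eps .
\]
Here $\varpi$ is bounded and $\varpi(s)\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
By scaling we may take $\eps=1$. Let $t_2$ be the time of the second collision. A start at the wall with $w<0$ counts as a collision. Since the collisions are transversal, $W_1$ and $\sup_{t\le t_2}\rho(Y_t)$ are almost surely continuous at each starting point of the compact arc $I$. Their laws, for $q\in I$, therefore form tight families in $(0,\infty)$. By (\ref{mck}), there is $c>0$ such that the law of $W_2$ dominates $c$ times Lebesgue measure on $[1,2]$, for every $q\in I$. Choose $A>2$ with $\PP^0_q(\sigma_A\le t_2)\le c/4$ for all $q\in I$. For any $q,q'\in I$, the laws of $W_2$ on the event $\{t_2<\sigma_A\}$ then dominate a common measure on $[1,2]$ of mass at least $c/2$.

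By (\ref{exit0}), the measure $F(q)^{-1}F(q')\,\PP_q^0(Y_{\sigma_A}\in dq',\sigma_A<\zeta)$ has mass one. Dilating it back to $I$ defines a Markov kernel $Q$ on $I$. The strong Markov property at $t_2$, together with (\ref{exit0}), shows that $Q(q,\cdot)$ and $Q(q',\cdot)$ dominate a common measure of mass at least
\[
\frac c2\,\frac{\min_{1\le w\le2}F(0,w)}{\max_IF}>0 .
\]
So $Q$ is a strict contraction on probability measures in total variation, and $Q^j(q,\cdot)$ converges uniformly to a probability measure $\tilde\nu$.

If $\rho(q)\le A^{-j}$, we stop $Y$ successively at the levels $A^{-j},\dots,A^{-1},1$. This shows that $F(q)^{-1}F(q')\,\PP_q^0(Y_{\sigma_1}\in dq',\sigma_1<\zeta)$ is an average of measures $Q^j(q'',\cdot)$. It therefore converges to $\tilde\nu$ as $q\to0$. We set $\nu=\tilde\nu/F$, and normalize $F$ so that $\nu$ has mass one.
\end{proof}

\subsection{Short excursions in a general domain.}

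\begin{lemma}\label{short}
Let $K\subset\Gamma$ be compact. There are $\eps_0,c,C>0$ such that (a) and (b) hold for all $p=(q,\xi)$ with $\xi\in K$ and $0<\rho=\rho(q)\le\eps\le\eps_0$.

(a) We have
\[
\PP_p(\sigma_\eps<\zeta)\le C\rho^\kappa\eps^{-\kappa},\qquad\E_p(\sigma_\eps\wedge\zeta\wedge1)\le C\rho^\kappa\eps^{2-\kappa},\qquad\E_p(\zeta\wedge1)\ge c\rho^\kappa .
\]

(b) Let $g$ be defined for $t\ge0$ on $\{\rho=\eps\}$, with $|g|\le1$. Suppose that $g$ is H\"older continuous in $(t,\xi)$, with exponent $\frac12$ and constant $1$, within distance $1$ of $K$. Then
\begin{multline*}
\Big|\E_p[g(t+\sigma_\eps,Z_{\sigma_\eps});\sigma_\eps<\zeta]-\frac{F(q)}{\eps^\kappa}\int g(t,q',\xi)\,\nu_\eps(dq')\Big|\\
\le C\rho^\kappa\Big(\eps^{\frac12-\kappa}+\eps^{-\kappa}\varpi(\rho/\eps)\sup_{q'}|g(t,q',\xi)|\Big).
\end{multline*}

(c) Let $p\in\UU$ be arbitrary. If $r\ge r_c$, then $\PP_p(\zeta<\infty)=0$. If $r<r_c$, then $\PP_p(\zeta\le t)>0$ for every $t>0$.
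\end{lemma}

\begin{proof}
Write $\PP=\PP_p$ and $\tau=\sigma_\eps\wedge\zeta$. Let $S$ be the minimum of $1$ and the first time at which $|\xi_t-\xi|=1$. Up to $\tau\wedge S$, the drift $a^\perp$ is bounded and $\xi_t$ is a continuous semimartingale with bounded coefficients.

\emph{Step 1. Moments of the exit time.} The argument for the first bound in (\ref{exit0}) is not affected by a bounded drift when $\ell\le1$. So, from any stopping time before $\sigma_\ell\wedge\zeta\wedge S$, the expected remaining time is at most $C\ell^2$. Suppose that
\begin{equation}\label{hit}
\PP(\sigma_\ell<\zeta\wedge S)\le C(\rho/\ell)^\kappa\qquad\text{for }\rho\le\ell\le\eps .
\end{equation}
We split $[0,\tau\wedge S]$ at the times $\sigma_{\ell_j}$, where $\ell_j=2^j\rho\le\eps$. For $\frac14\le s\le1$, the subadditivity of $t^s$ and Jensen's inequality give
\begin{equation}\label{mom}
\E(\tau\wedge S)^s\le C\sum_j(\rho/\ell_j)^\kappa\ell_j^{2s}\le C\rho^\kappa\eps^{2s-\kappa},
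\end{equation}
because $2s>\kappa$. By (\ref{exit0}), the same computation applies to the one-dimensional process, with $S$ omitted.

\emph{Step 2. Removal of the drift.} Continue $B^\perp$ after $\tau\wedge S$ as a Brownian motion. Let $Y$ be the one-dimensional trajectory which starts at $q$ and is driven by
\[
B^0_t=B_t^\perp+2^{-1/2}\int_0^{t\wedge\tau\wedge S}a^\perp\,ds,
\]
and let $\tau^0$ be the analogue of $\tau$ for $Y$. Then $Y_t=q_t$ up to $\tau\wedge S$, and $\tau\wedge S\le\tau^0$. By Girsanov's theorem, $B^0$ is a Brownian motion under an equivalent measure $\PP^0$. The density process $D$ of $\PP$ with respect to $\PP^0$ satisfies $d\langle D\rangle_t\le CD_t^2\one_{\{t<\tau^0\}}dt$. Let $S'$ be the first time at which $|D-1|=\frac12$. Then $(1-D_\infty)^+\le2\sup_{t\le S'}|D_t-1|$. The Burkholder-Davis-Gundy inequality and Step 1 yield
\begin{equation}\label{tv}
\|\PP-\PP^0\|_{TV}\le C\,\E^0(\tau^0)^{1/2}\le C\rho^\kappa\eps^{1-\kappa}.
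\end{equation}
Applying this with $\ell$ in place of $\eps$ and using (\ref{exit0}), we obtain (\ref{hit}), and hence (\ref{mom}).

\emph{Step 3. Proof of (a) and (b).} By the inequalities of Chebyshev and Burkholder-Davis-Gundy,
\begin{gather*}
\PP(S\le\tau)\le C\,\E(\tau\wedge S)\le C\rho^\kappa\eps^{2-\kappa},\\
\E\big(\tau\wedge S+|\xi_{\tau\wedge S}-\xi|\big)^{1/2}\le C\,\E(\tau\wedge S)^{1/4}\le C\rho^\kappa\eps^{\frac12-\kappa}.
\end{gather*}
The upper bounds in (a) follow. On $\{\tau<S\}$ we have $\tau=\tau^0$ and $q_\tau=Y_{\tau^0}$. Therefore, up to an error $C\rho^\kappa\eps^{1/2-\kappa}$, we may replace $g(t+\sigma_\eps,Z_{\sigma_\eps})$ by $g(t,Y_{\tau^0},\xi)$, and then $\PP$ by $\PP^0$. Lemma \ref{model} gives (b).

In the same way, $\PP(\sigma_\eps<\zeta\wedge S)\ge\rho^\kappa\eps^{-\kappa}(c-C\eps)$. Fix $\eps_0$ with $C\eps_0\le c/2$. On the event $\{\sigma_{\eps_0}<\zeta\wedge S\}$, the point $Z_{\sigma_{\eps_0}}$ lies in a fixed compact subset of $\UU$. Choose $\varphi\in\F_0$, $0\le\varphi\le1$, equal to $1$ on this set. Then (\ref{mart}) shows that $\PP_{p'}(\zeta>t)\ge1-Ct$ for $p'$ in this set. The lower bound in (a) follows.

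\emph{Step 4. Proof of (c).} If $r\ge r_c$, the equivalence of $\PP$ and $\PP^0$ gives $\PP(\zeta<\sigma_\eps\wedge S)=0$. A path with $\zeta<\infty$ would realize such an event after some rational time. The first claim thus follows from the Markov property and an exhaustion of $\Gamma$ by compact sets.

If $r<r_c$, then $\kappa>0$, and (a) gives $\PP_{p'}(\zeta\le t/2)\ge\frac12$ for all $p'$ close enough to a given point of $\Gamma$. Since $\Omega$ is connected, the support theorem shows that the free motion reaches this neighbourhood at time $t/2$, without meeting the wall, with positive probability.
\end{proof}

\subsection{Regularity along the singular set.}

\begin{lemma}\label{holder}
Let $K\subset\Gamma$ be compact, and let $K'$ be a compact neighbourhood of $K$. There are $\eps_0,C>0$ with the following property. Let $h$ be a Borel function with $|h|\le1$ which vanishes for $t\ge T$. Let $\varphi=Gh$, or $\varphi=G_\eps h$ with $\eps\le\eps_0$. Then
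\[
|\varphi(t,q,\xi)-\varphi(t,q,\xi')|\le C|\xi-\xi'|^{1/2}\qquad\text{for }\xi,\xi'\in K,\ \rho(q)\le\eps_0 .
\]
\end{lemma}

\begin{proof}
Since $|\varphi|\le T$, it suffices to argue near a point $\xi_0=(y_0,u_0)$ of $K$. We use (\ref{sde}) in a chart with $\Sigma(0,y_0)=I$. Let $\eta>0$ be a small absolute constant. Outside a small box $\mathcal B$ around $(0,\xi_0)$, we modify (\ref{sde}) so that $a^\perp,a^\parallel$ are bounded and Lipschitz, and $dy=g(z,y,u)\,dt$ with
\begin{equation}\label{glip}
|g(z,y',u')-g(z,y,u)-(u'-u)|\le\eta|u'-u|+C|y'-y| .
\end{equation}
In the modified system, the particle is always restarted in the case of $G_\eps$. In the case of $G$, the variable $q$ stays at $0$ once it gets there, and we take $h=0$ on $\Gamma$. We regard the restart points $q_j$ as known at time $0$. The modified system has uniqueness in law. Indeed, after $a^\perp$ and $a^\parallel$ are removed by Girsanov's theorem, $q$ is a function of $B^\perp$ and $(q_j)$, $u$ is a Brownian motion, and $y$ solves a Lipschitz differential equation.

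If $\xi$ is close to $\xi_0$ and $\eps_0$ is small, the probability of leaving $\mathcal B$ before time $s$ is at most $Cs^2$, uniformly in $\eps$. For $\xi_t$ this is standard. For $q_t$, recall that $w$ vanishes between two collisions and that $|w|\le C\eps_0$ after a restart. Thus $|w|\le C(\eps_0+s+\operatorname{osc}_{[0,s]}B^\perp)$ and $z\le C\eps_0^3+s\sup|w|$ on $[0,s]$.

Let $\delta=|\xi-\xi'|$. We claim that for small $s$ the laws at time $s$ of the modified process, started at $(q,\xi)$ and at $(q,\xi')$, differ by at most $C\delta s^{-3/2}$ in total variation. Let $(q_t,y_t,u_t)$ start at $(q,\xi)$. For $0\le t<s$, solve
\[
\dot\Delta=g(z,y+\Delta,u+k)-g(z,y,u),\qquad \dot k=-\frac{6k}{s-t}-\frac{12\Delta}{(s-t)^2},\qquad(\Delta,k)(0)=\xi'-\xi .
\]
In the variables $V=(\Delta/(s-t),\,k)$ and $l=\log(s/(s-t))$, inequality (\ref{glip}) gives
\[
\frac{dV}{dl}=\begin{pmatrix}1&1\\-12&-6\end{pmatrix}V+O\big((\eta+Cs)|V|\big).
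\]
The eigenvalues of this matrix are $-2$ and $-3$. For small $\eta$ and $s$ we get $|V|\le C|V(0)|e^{-l}\le C\delta(s-t)/s^2$. Hence $\Delta$ and $k$ vanish at $t=s$, and $|\Delta|+|k|+|\dot k|\le C\delta s^{-2}$.

The process $(q_t,y_t+\Delta_t,u_t+k_t)$ starts at $(q,\xi')$ and meets the original one at time $s$. It solves the modified system with additional adapted drifts in $w$ and $u$, of size at most $C\delta s^{-2}$. By Girsanov's theorem and Pinsker's inequality, these drifts change the law by at most $C\delta s^{-3/2}$. This proves the claim.

By the Markov property, $\varphi(t,p)=\E[\int_0^sh(t+s',Z_{s'})\,ds'+\varphi(t+s,Z_s)]$. Passing to the modified process costs $Cs^2$. Consequently
\[
|\varphi(t,q,\xi)-\varphi(t,q,\xi')|\le C\Big(s^2+\int_0^s\min\{1,\delta s'^{-3/2}\}\,ds'+\delta s^{-3/2}\Big)\le C\big(s^2+\delta^{2/3}+\delta s^{-3/2}\big).
\]
The choice $s=\delta^{1/3}$ concludes the proof.
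\end{proof}

\subsection{Proof of Theorem \ref{adj}.}\label{pf31}

\begin{proof}[Proof of (i)]
The function $Gf$ is Lipschitz in $t$, because $\partial_tGf=G\partial_tf$. It is H\"older in $\xi$ by Lemma \ref{holder}. If $f=0$ on $\{\rho\le\eps\}$, then $Gf(t,p)=\E_p[Gf(t+\sigma_\eps,Z_{\sigma_\eps});\sigma_\eps<\zeta]$. Lemma \ref{short}(b) gives, locally uniformly in $(t,\xi)$,
\[
\frac{Gf(t,q,\xi)}{F(q)}=\eps^{-\kappa}\int Gf(t,q',\xi)\,\nu_\eps(dq')+O\big(\eps^{\frac12-\kappa}+\eps^{-\kappa}\varpi(\rho(q)/\eps)\big).
\]
Since $\eps$ is arbitrary and $\kappa<\frac12$, the left-hand side satisfies the uniform Cauchy criterion as $q\to0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Choose a compact set $K\subset\Gamma$ whose interior contains $\Gamma\cap\operatorname{supp}\phi$, and a compact neighbourhood $K'$ of $K$. Let $Z$ be the restarted process, with $\eps$ so small that $\phi$ depends only on $\xi$ in $\{\rho\le\eps\}$. For $\delta>0$ put $c_\delta=(\LL\phi)^+/(\phi+\delta)$ and
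\[
\varphi_\delta(t,p)=\E\int_0^\infty\exp\Big(-\int_0^sc_\delta(Z_{s'})\,ds'\Big)f(t+s,Z_s)\,ds,\qquad Z_0=p .
\]
Since $\LL\phi-c_\delta(\phi+\delta)\le0$, the process $(\phi(Z_s)+\delta)\exp(-\int_0^sc_\delta)$ is a supermartingale. As $\phi=1$ on the support of $f$, it follows that
\[
|\varphi_\delta|\le T\|f\|_\infty(\phi+\delta),\qquad|\partial_t\varphi_\delta|\le T\|\partial_tf\|_\infty(\phi+\delta).
\]
Duhamel's formula gives $\varphi_\delta=G_\eps h_\delta$ with $h_\delta=f-c_\delta\varphi_\delta$, and $h_\delta$ satisfies (\ref{A1}).

As $\delta\downarrow0$, the function $c_\delta$ increases, so $\varphi_\delta$ has a pointwise limit $\varphi$ with $|\varphi|\le C\phi$. Because $c_\delta=0$ on $\{\phi=0\}$, the functions $h_\delta$ also converge pointwise and boundedly, to a function $h$. Thus $\varphi=G_\eps h$, and (\ref{A2}) is the strong Markov property. Identity (\ref{A3}) is the restart rule if $\xi\in K'$, and both sides vanish otherwise. Finally, $\varphi$ is Lipschitz in $t$, and Lemma \ref{holder} gives the regularity in $\xi$.
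\end{proof}

\section{Weak solutions of the Fokker-Planck problem.}\label{S4}

\subsection{Cutoff functions and conservation of mass.}

A radial cutoff in the velocity is not compatible unless $r=1$. The next lemma corrects it in a thin layer. This is what allows us to avoid moment assumptions.

\begin{lemma}\label{cut}
(i) An interior solution gives no mass to $\{z=0\}\setminus\Gamma$, for a.e.\ $t$.

(ii) Let $P$ be a weak solution. There are $\phi_j\in\F_c$ with $0\le\phi_j\le1$ and $\LL\phi_j=0$ on $\{\phi_j=0\}$, equal to $1$ on any given compact set for large $j$, such that
\[
\int_0^T\!\!\int(\LL\phi_j)^+\,dP_t\,dt\to0\qquad\text{for every }T .
\]
If $r\le1$, then $P_t(X)=1$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Let $\widehat P=\int_0^\infty e^{-t}P_t\,dt$. By (\ref{wf}),
\begin{equation}\label{lap}
\int(\varphi-\LL\varphi)\,d\widehat P=\int\varphi\,dP_0 .
\end{equation}
For (i) take $\varphi=z\chi(z/\delta)g$, where $g$ is smooth and compactly supported in the part of the collar where $w\ne0$. As $\delta\to0$ we have $\varphi\to0$ and $\LL\varphi\to wg\one_{\{z=0\}}$ boundedly. Hence $\int_{\{z=0\}}wg\,d\widehat P=0$, which proves (i).

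For (ii), let $R$ be large and $\delta$ small. Put $\Lambda(w)=w^2(1-\chi(w/\delta))$ and $\Lambda(-w)=\Lambda(rw)$ for $w\ge0$. Define
\[
e=\big|x-\chi(z/\delta^3)zn\big|^2+|v|^2-\chi(z/\delta^3)\big(w^2-\Lambda(w)\big),\qquad\phi=\chi(e/R^2).
\]
The function $e$ is compatible, it equals $|y|^2+|u|^2$ near $\Gamma$, and $1+e\asymp1+|x|^2+|v|^2$. Thus $\phi\in\F_c$, and $\LL\phi=0$ where $\phi=0$.

Let $E_\delta=\{z<2\delta^3\}\setminus\Gamma$. Outside $E_\delta$ we have $|\LL e|+|\nabla_ve|^2\le C(1+e)$. In $E_\delta\cap\operatorname{supp}\phi$, the gradient $\nabla_ve$ and all the terms of $\LL e$ are bounded by a constant $C_R$ independent of $\delta$, with the exception of
\[
-\delta^{-3}\chi'(z/\delta^3)\,w\,\big(w^2-\Lambda(w)\big)=(1-r^2)\,\delta^{-3}\chi'(z/\delta^3)\,|w|^3\one_{\{w<0\}}+O(1).
\]
Since $\chi'\le0$, there is a function $A\ge0$ such that
\[
|\LL\phi-(1-r^2)A|\le C\one_{\{e\ge R^2\}}+C_R\one_{E_\delta}.
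\]
By (i), $\widehat P(E_\delta)\to0$ as $\delta\to0$. We take $R=j$, and then $\delta$ so small that $C_R\widehat P(E_\delta)\le1/j$. The integral of the right-hand side with respect to $\widehat P$ then tends to $0$.

If $r\ge1$, this gives $\int(\LL\phi_j)^+d\widehat P\to0$ directly. If $r\le1$, it gives $\int(\LL\phi_j)^-d\widehat P\to0$. On the other hand, $\int\LL\phi_j\,d\widehat P\to\widehat P(X)-1\le0$ by (\ref{lap}). Hence $\int(\LL\phi_j)^+d\widehat P\to0$ and $\widehat P(X)=1$.
\end{proof}

\subsection{Representation by trajectories and regularity.}

We use the superposition principle of Figalli \cite[Theorem 2.6]{Fi} and Trevisan \cite[Remark 2.3 and Theorem 2.5]{Tr}, in the following form. Let $\mathcal A=\mathsf a:D^2+\mathsf b\cdot\nabla$ have bounded Borel coefficients on a Euclidean space, with $\mathsf a$ symmetric and nonnegative. Let $\mu_t$ be probability measures, supported in a fixed compact set, which solve $\partial_t\mu=\mathcal A^*\mu$ in the sense of distributions with initial value $\mu_0$. Then there is a continuous solution of the martingale problem for $\mathcal A$ whose law at time $t$ is $\mu_t$, for $t=0$ and for a.e.\ $t$. The cited results concern bounded time intervals, and they extend to $[0,\infty)$ by concatenation.

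\begin{proposition}\label{super}
Let $P$ be a weak solution. There is a process $Z$, continuous in $\widehat X$, with the following properties.
\begin{itemize}
\item[(a)] The law of $Z_t$ in $\widetilde X$ is $P_t$, for $t=0$ and for a.e.\ $t$.
\item[(b)] Let $\gamma$ be a stopping time. On $\{Z_\gamma\in\UU\}$, and conditionally on the past, $Z_{\gamma+\cdot}$ has the law $\PP_{Z_\gamma}$ until it reaches $\Gamma$.
\item[(c)] Let $\psi(t,p)$ be smooth, compactly supported and compatible, and let it depend only on $(t,\xi)$ near $\Gamma$. Then $\psi(t,Z_t)-\int_0^t(\partial_s+\LL)\psi(s,Z_s)\,ds$ is a martingale.
\end{itemize}
If $P$ is only an interior solution, then $P_t\ge P_t^{\min}$ for a.e.\ $t$.
\end{proposition}

\begin{proof}
Choose nonnegative $\eta_j\in\F$ whose positivity sets cover $X$. With $\Psi$ as in (\ref{Psi}), define
\[
\Phi=\sum_jc_j\eta_j\,(1,\Psi).
\]
The constants $c_j>0$ are taken so small that the series for $\Phi$, $\nabla_v\Phi$ and $\LL\Phi$ converge uniformly. Then $\Phi$ is a homeomorphism from $\widehat X$ onto a compact subset of a Euclidean space, with $\Phi(\infty)=0$. Moreover, $\Psi$ is a smooth function of $\Phi$ away from $\infty$.

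At $\Phi(p)$ we set $\mathsf a=\nabla_v\Phi(\nabla_v\Phi)^T$ and $\mathsf b=\LL\Phi$, evaluated at $p$. At $0$, and outside the image of $\Phi$, we set both equal to zero. If $g$ is smooth and $\Phi_j$ is a partial sum of the series, then $g(\Phi_j)-g(0)\in\F$. We insert it in (\ref{wf}), let $j\to\infty$, and use Lemma \ref{cut}(i). This shows that
\[
\mu_t=\Phi_\#P_t+(1-P_t(X))\delta_0
\]
solves $\partial_t\mu=\mathcal A^*\mu$. The superposition principle gives a continuous process $Z$ which satisfies (a). It\^o's formula, with generator $\LL$, holds locally along $Z$ for every smooth function of $\Psi$.

Near an interior point, $(x,v)$ is such a function, so there $Z$ follows the free motion. Near a point of the wall outside $\Gamma$, so is $\hat z=z\operatorname{sgn}(w)$. Since $\nabla_v\hat z=0$ and $\LL\hat z=|w|>0$, the process $\hat z(Z_t)$ is strictly increasing there. Thus the visits to this part of the wall are isolated, and the particle arrives with $w<0$ and leaves with $w>0$. By continuity in $\widehat X$, its velocity is changed by $R_x$. Uniqueness for the free martingale problem, applied between the collisions, gives (b) up to the first time at which $Z$ reaches $\Gamma$ or $\infty$.

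It\^o's formula for the function $\psi$ in (c) holds near the points of $\UU$ by what we have just shown. It holds near $\Gamma$ because $\xi$ is a smooth function of $\Psi$, and near $\infty$ because $\psi=0$ there. Localization gives (c).

Finally, let $T_\infty$ be the hitting time of $\infty$. By (c) and Lemma \ref{cut}(ii),
\[
\E[\phi_j(Z_t);\,T_\infty\le t]\le\int_0^t\!\!\int(\LL\phi_j)^+dP_s\,ds\to0 .
\]
So $Z$ stays at $\infty$ after $T_\infty$, which completes the proof of (b).

For an interior solution we repeat the construction with $\eta_j\in\F_0$ whose positivity sets cover $\UU$. Now $\Gamma$ and $\infty$ are both mapped to $0$. Until it reaches this point, the process obtained has the law $\PP_{Z_0}$. Hence $P_t\ge P_t^{\min}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
The conservation of mass is contained in Lemma \ref{cut}. The operator $\partial_t-\LL^*$ is hypoelliptic by H\"ormander's theorem \cite{Ho}, which gives the smoothness for $x\in\Omega$. Near the wall we extend $b$ smoothly, extend $P$ by zero, and let $z$ be the signed distance.

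Let $\mathcal B\subset\R^{2d}$ be a small neighbourhood of a point of the wall, in which $w<0$. Let $\lambda$ be the expected counting measure of the points $(t,Z_{t-})$ at the collisions which occur in $\mathcal B$. It\^o's formula shows that $\lambda$ is locally finite, and that $(\partial_t-\LL^*)P=-\lambda$ in $\mathcal B\times(0,\infty)$. From each point of $\lambda$ we start a free particle, which is killed when it leaves $\mathcal B$. These particles stay in $\{z<0\}$, and their distribution $P'$ satisfies $(\partial_t-\LL^*)P'=\lambda$. Therefore $P+P'$ is smooth in $\mathcal B\times(0,\infty)$. So $P$ is smooth up to this part of the wall, and $\lambda=|w|P\,\delta_{\{z=0\}}$.

Now let $\mathcal B$ be a small neighbourhood of a point of the wall, in which $w>0$. The source of $P$ in $\mathcal B$ is the image of the outgoing flux under the reflection. That is, $(\partial_t-\LL^*)P=wP_{\mathrm{in}}\,\delta_{\{z=0\}}$, where $P_{\mathrm{in}}$ is the smooth function prescribed by (\ref{bc}). Since $w\neq0$, the equation determines a formal power series in $z$ with constant term $P_{\mathrm{in}}$. By Borel's lemma, there is a smooth $Q$ with $Q=P_{\mathrm{in}}$ at $z=0$ such that $(\partial_t-\LL^*)Q$ vanishes to infinite order there. Then $(\partial_t-\LL^*)(P-Q\one_{\{z>0\}})$ is smooth. Hence $P-Q\one_{\{z>0\}}$ is smooth, and it vanishes for $z<0$. This gives the regularity of $P$ and (\ref{bc}).
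\end{proof}

\subsection{Counting the excursions.}

Fix $T>0$ and a compact set $K\subset\Gamma$, and let $\eps_0$ be as in Lemma \ref{short}. Let $Z$ be the process of Proposition \ref{super}, or a restarted process. Suppose that $\gamma_1<\gamma_2<\cdots$ are stopping times at which $0<\rho\le\eps_0$ and $\xi\in K$, and that $Z$ arrives at $\Gamma$ between any two of them. The time intervals from each $\gamma_j$ to the next arrival at $\Gamma$ are disjoint. The lower bound in Lemma \ref{short}(a) therefore gives
\begin{equation}\label{count}
\E\sum_{\gamma_j\le T}\rho(Z_{\gamma_j})^\kappa\le\frac{T+1}{c}.
\end{equation}

Let now $Z$ be as in Proposition \ref{super}, and let $\omega_0$ be its first hitting time of $\Gamma$. An \emph{excursion} is a connected component of $\{t>\omega_0:Z_t\notin\Gamma\}$. For $k\ge1$, let $\alpha_k$ be the first time after $\omega_{k-1}$ with $\rho=\eps$, and let $\omega_k$ be the first time after $\alpha_k$ in $\Gamma$. Thus the $\alpha_k$ are the instants at which the excursions first reach the level $\eps$. Put
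\[
J=\bigcup_{k\ge1}[\omega_{k-1},\alpha_k).
\]
This set contains all the times at which $Z_t\in\Gamma$. We abbreviate $g(\alpha_k,Z_{\alpha_k})$ to $g(\alpha_k)$, and similarly for other times. Terms evaluated at an infinite time are zero.

\begin{lemma}\label{exc}
For small $\eps$ the following estimates hold.
\begin{itemize}
\item[(a)] The expected number of times $\alpha_k\le T$ and $\omega_k\le T$ at which $\xi\in K$ is at most $C\eps^{-\kappa}$.
\item[(b)] The set $\{t\in J:\ t\le T,\ Z_t\in\UU,\ \xi_t\in K\}$ has expected length at most $C\eps^{2-\kappa}$.
\item[(c)] Let $g$ be defined on $\{\rho=\eps\}$, with $|g|\le1$, and H\"older in $(t,\xi)$ with exponent $\frac12$ and constant $1$. Suppose that $g=0$ if $t\ge T$ or $\xi\notin K$, and that $\int g(t,q,\xi)\,\nu_\eps(dq)=0$ for all $t,\xi$. Then
\[
\Big|\E\sum_kg(\alpha_k)\Big|\le C\eps^{\frac12-\kappa}.
\]
\end{itemize}
\end{lemma}

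\begin{proof}
For the $\alpha_k$, part (a) is (\ref{count}). For the $\omega_k$, take $\psi\in\F_c$ with $0\le\psi\le1$ and $\psi=1$ on $K$. By Proposition \ref{super}(c), for every $l$,
\[
\E\sum_{k\le l}\one_{\{\omega_k\le T\}}\psi(Z_{\omega_k})\le\E\sum_{k\le l}\one_{\{\omega_k\le T\}}\psi(Z_{\alpha_{k+1}\wedge T})+T\|\LL\psi\|_\infty\le C\eps^{-\kappa}.
\]

To prove (b) and (c), let $K_1$ be a compact neighbourhood of $K$ in $\Gamma$, and let $\eta<\eps$. In each excursion consider the first time, if any, at which $\rho\ge\eta$ and $\xi\in K_1$. We keep this time if the excursion has not reached the level $\eps$ earlier. The times which are kept form a sequence of stopping times $\gamma_j$, to which (\ref{count}) applies with $K_1$ in place of $K$. By continuity, at each $\gamma_j$ either $\rho=\eta$ or $\xi\in\partial K_1$.

Every time in the set of (b) at which $\rho\ge\eta$ lies between some $\gamma_j\le T$ and the next time at which $\rho\in\{0,\eps\}$. By Lemma \ref{short}(a) and (\ref{count}), these times have expected length at most $C\eps^{2-\kappa}$. Letting $\eta\to0$ gives (b).

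Similarly, every $\alpha_k$ with $\xi_{\alpha_k}\in K$ is preceded, in its own excursion, by exactly one $\gamma_j$. By Proposition \ref{super}(b),
\[
\E\sum_kg(\alpha_k)=\E\sum_{\gamma_j\le T}H(\gamma_j,Z_{\gamma_j}),\qquad H(t,p)=\E_p[g(t+\sigma_\eps,Z_{\sigma_\eps});\sigma_\eps<\zeta].
\]
We apply Lemma \ref{short}(b). The main term vanishes by assumption, and $g(t,\cdot,\xi)=0$ if $\xi\in\partial K_1$. In both of the above cases, therefore,
\[
|H(\gamma_j,Z_{\gamma_j})|\le C\rho(Z_{\gamma_j})^\kappa\big(\eps^{\frac12-\kappa}+\eps^{-\kappa}\varpi(\eta/\eps)\big).
\]
We sum using (\ref{count}) and let $\eta\to0$.
\end{proof}

\subsection{Existence of a nontrapping solution.}

\begin{proposition}\label{exist}
There is a weak solution with $P_t(\Gamma)=0$ for a.e.\ $t$.
\end{proposition}

\begin{proof}
Let $P^\eps_t$ be the law of the restarted process with initial law $P_0$ and $K'=\{|\xi|\le1/\eps\}$. For each $\varphi\in\F_c$, it satisfies (\ref{wf}) if $\eps$ is small. Any vague limit point of $P_t^\eps\,dt$, as $\eps\to0$, is therefore a weak solution $P$.

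Let $\psi\in\F_c$ be nonnegative and supported in the collar. For $0<\ell\le1$, let $k_\ell(w)=w+\sqrt{w^2+\ell^2}$. Then $0\le k_\ell'\le2$, $k_\ell''\ge0$ and $k_\ell''(0)=1/\ell$. Hence $\LL(\psi k_\ell)\ge\psi k_\ell''-C$, with $C$ independent of $\ell$.

The collisions can only increase $\psi k_\ell$. A restart changes it by at most $C\eps$. By (\ref{count}), the expected number of restarts in the support of $\psi$ before time $T$ is at most $C\eps^{-\kappa}$. It\^o's formula thus gives
\[
\int_0^T\!\!\int\psi k_\ell''\,dP_t^\eps\,dt\le C+C\eps^{1-\kappa}.
\]
In the limit $\eps\to0$ we obtain $\int_0^T\!\int_\Gamma\psi\,dP_t\,dt\le C\ell$. Since $\ell$ is arbitrary, the result follows.
\end{proof}

\subsection{Uniqueness and nonuniqueness.}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
In view of Proposition \ref{exist}, it suffices to prove (ii). Let $P^1,P^2$ be the two solutions, and let $f\in C_c^1([0,T)\times\UU)$. Apply Lemma \ref{cut} to $\frac12(P^1+P^2)$, and fix $\phi=\phi_j$ with $j$ large. Let $\varphi,h$ be given by Theorem \ref{adj}(ii).

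The trace $\bar\varphi(t,\xi)$ is uniformly H\"older continuous of exponent $\frac12$. We mollify it at scale $\eps$, using a partition of unity on $\Gamma$ and averaging forward in time. This gives a smooth function $\psi(t,\xi)$, which vanishes for $t\ge T$, such that $|\psi-\bar\varphi|\le C\eps^{1/2}$ and the derivatives of $\psi$ of order at most two are bounded by $C\eps^{-3/2}$. We extend it to $X$ as $\psi(t,\xi)\chi(\rho/\eps_1)$, with $\eps_1$ small and fixed. There is a compact set $K\subset\Gamma$, independent of $\eps$, such that in $\{\rho\le\eps\}$ the functions $\varphi$, $h$, $\psi$ vanish for $\xi\notin K$. Note that none of these functions depends on which of the two solutions is considered.

Let $P$ be either solution, and let $Z$ be its process. By (\ref{A2}) and Proposition \ref{super}(b), applied on $[0,\omega_0]$ and on each $[\alpha_k,\omega_k]$,
\begin{equation}\label{tele}
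\E\int_{[0,\infty)\setminus J}h(t,Z_t)\,dt=\int\varphi(0,\cdot)\,dP_0+\E\sum_{k\ge1}\big(\varphi(\alpha_k)-\varphi(\omega_{k-1})\big).
\end{equation}
All the series converge absolutely, by Lemma \ref{exc}(a). Since $\varphi=\bar\varphi$ on $\Gamma$, we can write
\begin{multline*}
\varphi(\alpha_k)-\varphi(\omega_{k-1})=(\varphi-\bar\varphi)(\alpha_k)+\big[(\bar\varphi-\psi)(\alpha_k)-(\bar\varphi-\psi)(\omega_{k-1})\big]\\
+\big[\psi(\alpha_k)-\psi(\omega_{k-1})\big].
\end{multline*}
The first term contributes $O(\eps^{1/2-\kappa})$ to (\ref{tele}), by (\ref{A3}) and Lemma \ref{exc}(c). So does the second, by Lemma \ref{exc}(a). The third contributes $\E\int_J(\partial_t+\LL)\psi(t,Z_t)\,dt$, by Proposition \ref{super}(c).

By Lemma \ref{exc}(b), we may replace $J$ by $\{t:Z_t\in\Gamma\}$ in both time integrals, with an error $O(\eps^{-3/2}\eps^{2-\kappa})$. We arrive at
\[
\int_{\UU}h\,dP=\int\varphi(0,\cdot)\,dP_0+\int_\Gamma(\partial_t+\LL)\psi\,dP+O\big(\eps^{\frac12-\kappa}\big).
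\]
The two integrals on the right are the same for $P^1$ and $P^2$. We subtract, use (\ref{A1}), and let $\eps\to0$. Since $\kappa<\frac12$, we obtain
\[
\Big|\int f\,dP^1-\int f\,dP^2\Big|\le T\|f\|_\infty\int_0^T\!\!\int(\LL\phi_j)^+\,d(P^1_t+P^2_t)\,dt .
\]
The right-hand side tends to zero as $j\to\infty$. Hence $P^1=P^2$ in $\UU$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii) and Remark \ref{interior}]
Let $r\ge r_c$. By Proposition \ref{super} and Lemma \ref{short}(c), the process associated to any weak solution never reaches $\Gamma$, and the solution is $P^{\min}$. If also $r\le1$, then $P^{\min}$ has mass one. An interior solution dominates $P^{\min}$ and has mass at most one, so it equals $P^{\min}$.

Let $r<r_c$ and $0<t_0<T$. We follow $P^{\mathrm{tr}}$ until the time $t_0$, and continue with the solution of Proposition \ref{exist} with initial datum $P^{\mathrm{tr}}_{t_0}$. The result is a weak solution. Its mass in $\UU$ is smaller than $1$ for $0<t<t_0$, by Lemma \ref{short}(c). It equals $1$ for a.e.\ $t>t_0$, by Lemma \ref{cut}(ii). Different values of $t_0$ thus give solutions which differ in $\UU\times(0,T)$.
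\end{proof}

\subsection{Classification of the solutions.}

\begin{proof}[Proof of Theorem \ref{class}(i)]
The functional $f\mapsto Nf(0,\xi)$ of Theorem \ref{adj}(i) is positive, so it is given by a Radon measure $N_\xi$. By translation in time, $Nf(s,\xi)=\int f(s+t,p)\,N_\xi(dt\,dp)$.

Let $Z$ be the process associated to a weak solution $P$. Let $T_l$ be its exit times from an increasing sequence of relatively compact open sets which exhaust $\widetilde X$. Define
\[
m^{l,\eps}=\E\sum_k\one_{\{\alpha_k<T_l\}}\,F(q_{\alpha_k})\,\delta_{(\alpha_k,\,\xi_{\alpha_k})}.
\]
By Lemma \ref{exc}(a), these measures are bounded on each compact set, uniformly in $l$ and in small $\eps$. Along a sequence $\eps\to0$, they converge vaguely to measures $m^l$, for all $l$. The $m^l$ increase to a Radon measure $m$.

Let $0\le f\in C_c^1([0,\infty)\times\UU)$. By Proposition \ref{super}(b) and Theorem \ref{adj}(i), along this sequence
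\[
\E\sum_k\one_{\{\alpha_k<T_l\}}\int_{\alpha_k}^{\omega_k}f(t,Z_t)\,dt=\E\sum_k\one_{\{\alpha_k<T_l\}}\,Gf(\alpha_k)\longrightarrow\int Nf\,dm^l .
\]
As $\eps\downarrow0$, the left-hand side increases to the expected integral of $f$ over all the excursions which begin before $T_l$. Letting $l\to\infty$, we conclude that $\int f\,dP-\int f\,dP^{\min}=\int Nf\,dm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}(ii)]
In this case the coordinates $(q,\xi)$ are global, $\LL=w\partial_z+\partial_w^2+\mathcal T_0$, and $\mathcal T_0=u\cdot\nabla_y+\Delta_u$. We first make the following claim. An interior solution $P$ is a weak solution if and only if its $\xi$-marginal is the evolution under $\mathcal K_t$ of the $\xi$-marginal of $P_0$.

For $\psi\in C_c^\infty(\Gamma)$, we have $\LL\big(\psi\chi(\rho/R)\big)=\chi(\rho/R)\mathcal T_0\psi+O(R^{-2})$. Thus (\ref{wf}) for $\psi\chi(\rho/R)$ becomes, as $R\to\infty$, the weak form of the Kolmogorov equation for the marginal. That equation has a unique solution with bounded mass, as one sees with the Fourier transform. This proves the necessity. Conversely, let $\varphi\in\F_c$. Then $\varphi-\bar\varphi\chi(\rho/R)\in\F_0$, so the left-hand side of (\ref{wf}) is the same for $\varphi$ and for $\bar\varphi\chi(\rho/R)$. For the latter it tends to zero. The claim follows.

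The normal and tangential motions are independent, so
\[
N_\xi(dt\,dq\,d\xi')=N^0(dt\,dq)\,\mathcal K_t(\xi,d\xi'),
\]
where $N^0$ is the measure for the half-line. By scaling, the $N^0$-measure of the set of times $[0,t]$ is $c\,t^{1-\kappa/2}$. The constant $c$ is finite, because $\E_q^0(\zeta\wedge1)\le CF(q)$ by Lemma \ref{short}(a). It is positive, because the nontrapping solution which starts at the origin has mass one and, by part (i), is of the form $N^0*m$. We normalize $N$ so that the time marginal of $N^0$ is $t^{-\kappa/2}dt$. The $\xi$-marginal of $N*m$ at time $t$ is then the integral $\Pi_t$ which appears in (\ref{abel}).

By the claim, every weak solution $P$ has the same $\xi$-marginal as $P^{\mathrm{tr}}$, and $P^{\mathrm{tr}}=P^{\min}$ in $\UU$. Part (i) therefore gives $P_t|_\Gamma=\mu_t$, so $m$ satisfies (\ref{abel}).

Conversely, let $m$ satisfy (\ref{abel}). If $\varphi\in\F_0$ and $f=(\partial_t+\LL)(\theta\varphi)$, then $Gf=-\theta\varphi$ vanishes near $\Gamma$, and so $Nf=0$. Hence $P^{\min}+N*m+\mu$ is an interior solution. It has the same $\xi$-marginal as $P^{\mathrm{tr}}$, so it is a weak solution by the claim.

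It remains to show that $\Pi$ determines $m$. Let $M_t=\int_{[0,t)\times\Gamma}\mathcal K_{t-s}(\xi,\cdot)\,m(ds\,d\xi)$. If $\kappa=0$, then $M=\Pi$. If $\kappa>0$, the semigroup property and Euler's beta integral give
\[
\int_0^t(t-s)^{\frac\kappa2-1}\int_\Gamma\mathcal K_{t-s}(\xi,\cdot)\,\Pi_s(d\xi)\,ds=\frac{\pi}{\sin(\pi\kappa/2)}\,M_t .
\]
In both cases $m=(\partial_t-\mathcal T_0^*)M$, where $M$ is extended by zero to $t<0$.
\end{proof}

\begin{remark}
For $d=1$, the claim at the beginning of this proof says that any interior solution becomes a weak solution when its missing mass is placed at the origin. On the half-line, Theorem \ref{class}(ii) therefore describes all the nonnegative solutions of (\ref{eq})--(\ref{ic}) in $\UU$ whose mass does not exceed the initial one. These include the solutions constructed in \cite{HJV}. By Theorem \ref{main}(ii), each of them is determined by $P_0$ and by the single function $t\mapsto P_t(\UU)$.
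\end{remark}

\end{document}
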